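\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator\agr{agr}
\newcommand\ab[1]{\lvert#1\rvert}
\newcommand\up[1]{^{(#1)}}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rhat{\hat r}
\newcommand\eps{\varepsilon}

\title{Sharper answers to three problems on size Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, and Wigderson found the order of magnitude of the size Ramsey numbers of $K_{s,t}$ for $t=\Omega(s\log s)$, of large books, and of large starbursts. We obtain asymptotic formulas for two of these families. Our main result is that $\rhat(K_{s,t})=(e/2+o(1))s^2t2^s$ whenever $s$ and $t/(s\log s)$ tend to infinity, with an improved constant in the lower bound for all $t\geq s$ when $s$ is large. For starbursts, we show that $\rhat(S_n\up k)=(1/2+o(1))k^3n^2$. For books, we reduce the number of pages needed for the known estimate from tower-type to doubly exponential, and we disprove its conjectured multicolor extension for eleven or more colors.
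\end{abstract}

\section{Introduction}

A graph $G$ is \emph{Ramsey for} a graph $H$ if its edges cannot be colored red and blue without creating a monochromatic $H$. The least order of such a $G$ is the \emph{Ramsey number} $r(H)$, and the least number of edges is the \emph{size Ramsey number} $\rhat(H)$. When Erd\H os, Faudree, Rousseau, and Schelp \cite{EFRS} defined the latter in 1978, they asked for its growth rate on complete bipartite graphs, books, and starbursts. Conlon, Fox, and Wigderson \cite{CFW} answered the last two questions up to a constant factor, and did the same for the first in most of its range. Here we strengthen each of their three theorems.

We begin with $K_{s,t}$, where $s\leq t$. A counting argument from \cite{EFRS} gives $\rhat(K_{s,t})\leq c_st$, where
\[
c_s=\min_{d\geq 2s-1}\frac{d}{\pi_s(d)}\qquad\text{and}\qquad \pi_s(d)=\frac{\binom{\lfloor d/2\rfloor}{s}+\binom{\lceil d/2\rceil}{s}}{2\binom ds}.
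\]
As $s\to\infty$, one has $c_s=(e/2+o(1))s^22^s$. Pikhurko \cite{Pik} proved that $\rhat(K_{s,t})=c_st+O_s(1)$, but the error term that his argument produces is doubly exponential in $s$. For smaller $t$, the best lower bounds we know of are
\begin{equation}\label{eq:old}
\rhat(K_{s,s})>\frac1{60}s^22^s\qquad\text{and}\qquad \rhat(K_{s,t})\geq 10^{-4}s^{2-\frac st}t2^s\quad(t\geq s+2),
\end{equation}
due to Erd\H os and Rousseau \cite{ER} and to Conlon, Fox, and Wigderson \cite{CFW}, respectively. The second is within a constant factor of $c_st$ when $t=\Omega(s\log s)$. Our main result says that, just beyond this threshold, no constant factor is lost.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $2\leq s\leq t$,
\[
\left(1-C\sqrt{\frac{s\ln s}{t}}\right)c_st\leq\rhat(K_{s,t})\leq c_st.
\]
\end{thm}

\begin{cor}
If $s\to\infty$ and $t/(s\log s)\to\infty$, then
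\[
\rhat(K_{s,t})=\left(\frac e2+o(1)\right)s^2t2^s.
\]
\end{cor}

We also improve both bounds in \eqref{eq:old} throughout the remaining range.

\begin{thm}\label{thm:all}
As $s\to\infty$, uniformly in $t\geq s$,
\[
\rhat(K_{s,t})\geq\left(\frac12-o(1)\right)\left(\frac2{e^2}\right)^{s/t}s^{2-\frac st}t2^s\geq\left(e^{-2}-o(1)\right)s^{2-\frac st}t2^s.
\]
\end{thm}

The gain here is a constant factor. We do not determine the order of $\rhat(K_{s,t})$ for $t=o(s\log s)$, and the conjecture from \cite{CFW} that it is always $s^2t2^s$ remains open.

The \emph{book} $B_n\up k$ is the join of a $K_k$, its \emph{spine}, with an independent set of $n$ \emph{pages}. It is shown in \cite{CFW} that
\[
\frac1{1200}k2^kn^2\leq\rhat(B_n\up k)\leq 8k2^kn^2
\]
for $k\geq25$ and large $n$. The lower bound needs only $n\geq300k^2$, but the upper bound uses the regularity lemma and so needs $n$ to be of tower type in $k$. The authors suggested that a tower of bounded height might be enough. We confirm this, and improve the constant as well.

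\begin{thm}\label{thm:books}
For all $k\geq2$ and $n\geq2^{k^{6k}}$,
\[
\rhat(B_n\up k)\leq\left(2+O(1/k)\right)k2^kn^2.
\]
\end{thm}

The \emph{starburst} $S_n\up k$ is a $K_k$ with $n$ leaves attached to each of its vertices. For large $n$, the bounds in \cite{CFW} are
\[
\left(\frac12-o(1)\right)k^3n^2\leq\rhat(S_n\up k)\leq10^5k^3n^2.
\]
We show that the lower bound has the correct constant.

\begin{thm}\label{thm:star}
If $n$ is sufficiently large in terms of $k$, then
\[
\rhat(S_n\up k)=\left(\frac12+o(1)\right)k^3n^2,
\]
where the $o(1)$ is as $k\to\infty$.
\end{thm}

For Theorems \ref{thm:main} and \ref{thm:all}, we use a hypergeometric random coloring, as in \cite{CFW}. We dispense with the dyadic decomposition used there, and instead bound a well-chosen moment by Minkowski's inequality. For Theorem \ref{thm:books}, we replace regular sets by monochromatic cliques. Theorem \ref{thm:star} takes the most work. Its host graph is quasirandom, but has many small cliques whose vertices have almost disjoint neighborhoods.

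Sections \ref{sec:kst}, \ref{sec:books}, and \ref{sec:star} treat the three families in turn. Section \ref{sec:end} lists some questions and disproves the multicolor conjecture on books from \cite{CFW}. We write $(x)_j=x(x-1)\dotsb(x-j+1)$, and $e(X,Y)$ for the number of adjacent pairs in $X\times Y$. We use the bound $r(K_k)\leq4^k$ freely.

\section{Complete bipartite graphs}\label{sec:kst}

We first recall where $c_s$ comes from, since the upper bound indicates how to color.

\begin{prop}[\cite{EFRS}]\label{prop:upper}
For all $s\leq t$, $\rhat(K_{s,t})\leq c_st$.
\end{prop}

\begin{proof}
Let $d$ attain the minimum defining $c_s$, and put $N=\lfloor(t-1)/\pi_s(d)\rfloor+1\leq t/\pi_s(d)$. In any coloring of $K_{d,N}$, convexity shows that each of the $N$ vertices on the second side is the center of at least $2\pi_s(d)\binom ds$ monochromatic stars with $s$ edges. There are $2\binom ds$ choices for the leaves and the color, so some choice occurs at least $N\pi_s(d)>t-1$ times.
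\end{proof}

The convexity step is tight when each vertex splits its edges evenly. Accordingly, a \emph{balanced coloring} of a $d$-set is obtained by splitting it uniformly at random into parts of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, and tossing a fair coin to decide which part is red. A given $s$-subset is then entirely red with probability $\pi_s(d)$.

\begin{lem}\label{lem:pi}
We have $\pi_s(d)\leq2^{-s}$ for all $1\leq s\leq d$, and $c_s=(e/2+o(1))s^22^s$.
\end{lem}

\begin{proof}
If $d<2s-1$, then $\pi_s(d)=0$. Otherwise, let $d'=2\lceil d/2\rceil$. A balanced coloring of a $d'$-set restricts to a balanced coloring of any fixed $d$-subset, so
\[
\pi_s(d)=\pi_s(d')=2^{-s}\prod_{i=0}^{s-1}\left(1-\frac i{d'-i}\right)\leq2^{-s}\exp\left(-\frac1{d'}\binom s2\right).
\]
This proves the first claim. Since $xe^{a/x}\geq ea$ for $x,a>0$, it also gives $c_s\geq(1-\frac1{2s})e\binom s22^s$. For $d=2\lceil s^2/4\rceil$, the product is $e^{-1}+o(1)$, which gives the matching upper bound.
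\end{proof}

We will give a balanced coloring to the edges from each vertex of low degree to its neighbors of high degree. A fractional form of this coloring underlies Pikhurko's linear programming argument \cite{Pik}. The next proposition, from which both theorems follow, analyzes the random form with very little loss. Put $D=2^{-s}c_s$, so that $D=(e/2+o(1))s^2$.

\begin{prop}\label{prop:key}
Let $2\leq s\leq j\leq t$ be integers, and put $\sigma=s/j$ and $q=\rhat(K_{s,t})$. Then
\begin{equation}\label{eq:key}
\frac q{c_st}\left(1+2\left(\frac D{\sqrt{2q}}\right)^{1-\sigma}\right)\geq2^{-1/j}e^{-j/t}\left(\frac{eD}s\right)^{-\sigma}.
\end{equation}
\end{prop}

\begin{proof}
Let $G$ have $q$ edges and be Ramsey for $K_{s,t}$. Let $A$ be the set of vertices of degree greater than $\sqrt{2q}$, so that $\ab A\leq\sqrt{2q}$, and let $B=V(G)\setminus A$. For each $b\in B$, let $d_b$ be the number of edges from $b$ to $A$, and give these edges a balanced coloring. Color every other edge by a fair coin. All these choices are independent. By Lemma \ref{lem:pi}, any given set of $f$ edges is entirely red with probability at most $2^{-f}$.

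For an $s$-set $S$ and a common neighbor $v$ of $S$, define
\[
p(S,v)=\begin{cases}\pi_s(d_v)&\text{if }S\subseteq A\text{ and }v\in B,\\2^{-s}&\text{otherwise.}\end{cases}
\]
If $T$ is a set of common neighbors of $S$, then all edges between $S$ and $T$ are red with probability at most $\prod_{v\in T}p(S,v)$. Indeed, if $S\subseteq A$, the stars joining the vertices of $T$ to $S$ are colored independently, and if $S\not\subseteq A$, this is the bound $2^{-f}$ above.

Let $\mu(S)=\sum_vp(S,v)$, the sum being over the common neighbors of $S$, and let $X_S$ be the number of common red neighbors of $S$. Summing over ordered $j$-tuples of distinct common neighbors gives $\E[(X_S)_j]\leq\mu(S)^j$, so $\Pr(X_S\geq t)\leq\mu(S)^j/(t)_j$. The same holds in blue. As $G$ is Ramsey, we must have $2\sum_S\mu(S)^j\geq(t)_j$. Moreover,
\[
\ln\frac{(t)_j}{t^j}\geq\int_0^j\ln\left(1-\frac xt\right)\mathrm dx=-j\sum_{i\geq1}\frac{(j/t)^i}{i(i+1)}\geq-\frac{j^2}t.
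\]
Thus, writing $\|\cdot\|_j$ for the $\ell_j$ norm of a function on the $s$-subsets of $V(G)$,
\begin{equation}\label{eq:norm}
\|\mu\|_j\geq2^{-1/j}e^{-j/t}t.
\end{equation}

To bound this norm from above, write $\mu=\mu_1+\mu_2$ according to the two cases in the definition of $p(S,v)$. A vertex $b\in B$ with $d_b\geq s$ contributes $\pi_s(d_b)$ to $\mu_1(S)$ for exactly $\binom{d_b}s$ sets $S$. By Lemma \ref{lem:pi} and the definition of $c_s$,
\[
\pi_s(d)\leq2^{-s}\min\{1,d/D\}\leq2^{-s}(d/D)^{1-\sigma}.
\]
Minkowski's inequality, together with $\binom ds\leq(ed/s)^s$ and $\sum_bd_b\leq q$, now gives
\[
\|\mu_1\|_j\leq\sum_{b\in B}2^{-s}\left(\frac{d_b}D\right)^{1-\sigma}\left(\frac{ed_b}s\right)^\sigma\leq\frac q{c_s}\left(\frac{eD}s\right)^\sigma.
\]

If $S\subseteq A$, only vertices of $A$ contribute to $\mu_2(S)$. Otherwise, $S$ contains a vertex of degree at most $\sqrt{2q}$. In either case, $\mu_2(S)\leq2^{-s}\sqrt{2q}$. A second application of Minkowski's inequality gives
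\[
\|\mu_2\|_s\leq2^{-s}\sum_{v\in V(G)}\binom{\deg v}s^{1/s}\leq2^{-s}\frac{2eq}s.
\]
Therefore,
\[
\|\mu_2\|_j\leq\|\mu_2\|_\infty^{1-\sigma}\|\mu_2\|_s^\sigma\leq\frac{2q}{c_s}\left(\frac{eD}s\right)^\sigma\left(\frac D{\sqrt{2q}}\right)^{1-\sigma}.
\]
Adding the two estimates and comparing with \eqref{eq:norm} proves \eqref{eq:key}.
\end{proof}

Taking $j=t$ amounts to counting monochromatic copies of $K_{s,t}$. This loses a factor of $e$ even for very large $t$, so for the sharp result we take $j$ much smaller.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Proposition \ref{prop:upper}. Let $\eps=\sqrt{s\ln s/t}$. Taking $C\geq2$, we may assume that $\eps\leq1/2$. Then $j=\lceil\eps t\rceil$ satisfies $s\leq j\leq t$ and $\sigma\leq\eps/\ln s$. Since $D=O(s^2)$, the right-hand side of \eqref{eq:key} is at least $1-O(\eps)$.

The second term on the left-hand side is increasing in $q$. As $q\leq c_st$ and $D^2/c_s=2^{-s}D=O(1)$, it satisfies
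\[
\frac{2q}{c_st}\left(\frac D{\sqrt{2q}}\right)^{1-\sigma}\leq2\left(\frac{D^2}{2c_st}\right)^{(1-\sigma)/2}=O\left(t^{-1/2}t^{\sigma/2}\right).
\]
Since $t\leq s^2/\eps^2$, we have $\sigma\ln t\leq2\eps+2\eps\ln(1/\eps)/\ln s=O(1)$. This term is therefore $O(t^{-1/2})=O(\eps)$, and so $q/(c_st)\geq1-O(\eps)$.
\end{proof}

Very near the diagonal, the contribution of $\mu_2$ is no longer negligible. There we combine a uniform coloring, as in \cite{ER}, with the Lov\'asz local lemma, as in \cite{HH}. Recall that if each of a finite set of events has probability at most $p$ and is mutually independent of all but at most $\Delta-1$ of the others, and $ep\Delta\leq1$, then with positive probability none occurs \cite{AS}.

\begin{prop}\label{prop:diag}
$\rhat(K_{s,s})\geq(e^{-2}-o(1))s^22^s$.
\end{prop}

\begin{proof}
Let $G$ have $q$ edges and be Ramsey for $K_{s,s}$, and fix an edge $uv$. Given a copy of $K_{s,s}$ containing $uv$, order the other vertices on each side and pair them off. This produces $(s-1)!^2$ sequences of $s-1$ edges, directed from the side of $u$ to the side of $v$, and each sequence determines the copy. So $uv$ lies in at most $(2q)^{s-1}/(s-1)!^2$ copies. Applying the local lemma to a uniformly random coloring, we must have
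\[
e\cdot2^{1-s^2}\cdot s^2\frac{(2q)^{s-1}}{(s-1)!^2}>1.
\]
Taking $(s-1)$th roots and using Stirling's formula gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $1-s/t<s^{-1/2}$, the claimed bound is $(e^{-2}-o(1))s^22^s$, which follows from Proposition \ref{prop:diag} as $K_{s,s}\subseteq K_{s,t}$. Otherwise, apply Proposition \ref{prop:key} with $j=t$. For large $s$, we have $q\geq2^s$ by Proposition \ref{prop:diag}, so $(D/\sqrt{2q})^{1-\sigma}=2^{-\Omega(\sqrt s)}$. Hence
\[
q\geq(1-o(1))\frac{c_st}e\left(\frac{eD}s\right)^{-s/t}=\left(\frac12-o(1)\right)s^2t2^s\left(\frac2{e^2s}\right)^{s/t}.\qedhere
\]
\end{proof}

\section{Book graphs}\label{sec:books}

As in \cite{CFW}, our host graph is a larger book. The proof there finds $k$ regular subsets of its spine that are dense in one color internally and in the other color between pairs. We find $k$ cliques with this pattern exactly. The idea of using exact blow-ups to avoid regularity appears in work of Fox, He, and Wigderson \cite{FHW} on Ramsey goodness. The final step uses the following inequality of Conlon.

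\begin{lem}[\cite{Con}]\label{lem:conlon}
For all $k\geq2$ and $x_1,\dots,x_k\in[0,1]$,
\[
\frac1k\sum_{i=1}^kx_i^k+\prod_{i=1}^k(1-x_i)\geq2^{1-k}.
\]
\end{lem}

We say that a vertex \emph{extends} a monochromatic clique if it is joined to every vertex of the clique in the color of that clique.

\begin{proof}[Proof of Theorem \ref{thm:books}]
Let $G$ be the book with a spine $A$ of order $(2k+2)n$ and with $N=\lceil(1+1/k)2^kn\rceil$ pages. It has $(2+O(1/k))k2^kn^2$ edges. Suppose that $G$ is colored with no monochromatic $B_n\up k$. Put $L=k^32^k$ and $L_j=k^{2(2k-1-j)}L$. Then $2kL_1\leq k^{6k}$, so $n\geq2^{2kL_1}$.

We claim that, for each $1\leq j\leq2k-1$, there are disjoint monochromatic cliques $C_1,\dots,C_j\subseteq A$ of order $L_j$ such that all edges from $C_i$ to later cliques have the color opposite to that of $C_i$. For $j=1$, this follows from Ramsey's theorem.

Suppose that the claim holds for some $j\leq2k-2$. Call a vertex of $A$ outside the cliques \emph{bad for $C_i$} if fewer than $L_j/k^2=L_{j+1}$ of its edges to $C_i$ have the color opposite to that of $C_i$. Such a vertex extends a random $k$-subset of $C_i$ with probability at least $1-1/k$, so fewer than $kn/(k-1)$ vertices are bad for $C_i$. In total, fewer than $2kn$ vertices are bad for some clique. The cliques themselves have at most $n$ vertices, which leaves at least $n$ others in $A$. At least $n2^{-jL_j}\geq4^{L_1}$ of these have the same red neighborhood in $C_1\cup\dots\cup C_j$. Choose a monochromatic clique $C_{j+1}$ of order $L_{j+1}$ among them, and shrink each earlier $C_i$ to $L_{j+1}$ vertices joined to $C_{j+1}$ in the required color. This proves the claim.

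For $j=2k-1$, some $k$ of the cliques have the same color. After relabeling, we may assume that $C_1,\dots,C_k$ are red cliques of order $L$ with only blue edges between them. Let $Q_R$ be a random $k$-subset of a randomly chosen $C_i$, and let $Q_B$ consist of one random vertex from each $C_i$, all choices being uniform and independent.

Consider a page of $G$, and let $x_i$ be the proportion of its edges to $C_i$ that are red. It extends $Q_B$ with probability $\prod_i(1-x_i)$. By comparison with sampling with replacement, it extends $Q_R$ with probability at least $\frac1k\sum_ix_i^k-\binom k2/L$. By Lemma \ref{lem:conlon}, the expected total number of extensions of $Q_R$ and $Q_B$ is at least
\[
N2^{1-k}\left(1-\frac1{4k}\right)\geq2n.
\]
So some monochromatic $K_k$ has at least $n$ extensions, a contradiction.
\end{proof}

\section{Starburst graphs}\label{sec:star}

The lower bound in Theorem \ref{thm:star} is \cite[Corollary 4.2]{CFW}, which states that
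\[
\rhat(S_n\up k)\geq\binom{k-1}2(n+k-1)(kn+k-1).
\]
To match it, we use a host with about $k^2n$ vertices and density about $1/k$. A binomial random graph with these parameters does not work. If we split it into $k-1$ equal parts and color red exactly the edges inside parts, then each red neighborhood has about $n$ vertices, but any $k$ of them in one part overlap substantially. We therefore need to build in cliques whose vertices have almost disjoint neighborhoods.

\subsection{The host graph}

The neighborhoods will be encoded by words. For $x,y\in\Z_m^d$, let $\agr(x,y)$ be the proportion of coordinates in which $x$ and $y$ agree. The first lemma is a standard application of concentration of measure, of a kind going back to Gromov and Milman \cite{GM}.

\begin{lem}\label{lem:copy}
Fix $\delta,\eta>0$ and a non-empty set $F\subseteq\Z_m^h$. If $d$ is sufficiently large and $W\subseteq\Z_m^d$ has density at least $\delta$, then there is a map $\phi:F\to W$ with $\ab{\agr(\phi(u),\phi(v))-\agr(u,v)}\leq\eta$ for all $u,v\in F$.
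\end{lem}

\begin{proof}
Extend each $u\in F$ periodically to a word $\bar u$ of length $d$. This changes each agreement by at most $h/d\leq\eta/3$. Let $f(z)$ be the Hamming distance from $z$ to $W$. For uniformly random $z\in\Z_m^d$, the bounded differences inequality \cite{McD} gives
\[
\Pr\left(\ab{f(z)-\E f}\geq\eta d/6\right)\leq2e^{-\eta^2d/18}<\min\{\delta,1/\ab F\}.
\]
Since $f$ vanishes on $W$, it follows that $\E f<\eta d/6$, and then that $\Pr(f(z)\geq\eta d/3)<1/\ab F$. So there is a $z$ with $f(z+\bar u)<\eta d/3$ for every $u\in F$. Let $\phi(u)$ be a point of $W$ nearest to $z+\bar u$.
\end{proof}

This lets us run the Erd\H os--Szekeres argument at a cost of one letter of the alphabet per step.

\begin{lem}\label{lem:words}
For every $m\geq2$ and $\delta,\eta\in(0,1)$, there is $d=d(m,\delta,\eta)$ with the following property. If $W\subseteq\Z_m^d$ has density at least $\delta$ and its pairs are two-colored, then there are $x_1,\dots,x_m\in W$ such that, for all $i<j$, we have $\agr(x_i,x_j)\leq\eta$ and the color of $x_ix_j$ depends only on $i$.
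\end{lem}

\begin{proof}
For $m=2$, apply Lemma \ref{lem:copy} with $F=\Z_2$. For $m\geq3$, let $h=d(m-1,1/2,\eta/2)$ and $F_0=\{1,\dots,m-1\}^h\subseteq\Z_m^h$. Apply Lemma \ref{lem:copy} to $F_0\cup\{\mathbf0\}$ with error $\min\{\eta/2,1/(2h)\}$. The resulting map $\phi$ is injective, because distinct words of length $h$ have agreement at most $1-1/h$.

Let $x_1=\phi(\mathbf0)$, which has agreement at most $\eta/2$ with every word in $\phi(F_0)$. There is a set $F_1$, containing at least half of $F_0$, such that $x_1$ is joined to $\phi(F_1)$ in a single color. Pull the coloring back to $F_1$, identify $F_0$ with $\Z_{m-1}^h$, and apply the induction hypothesis. The images of the resulting $m-1$ words serve as $x_2,\dots,x_m$.
\end{proof}

For fixed $\gamma\in(0,1)$ and $N\to\infty$, call an $N$-vertex graph \emph{$\gamma$-quasirandom} if all its degrees are $(\gamma+o(1))N$ and all but $o(N^2)$ pairs of vertices have $(\gamma^2+o(1))N$ common neighbors. We need two standard properties of such graphs.

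\begin{lem}\label{lem:quasi}
Fix $\xi>0$ and $R\geq2$. The following hold uniformly over vertex sets in a $\gamma$-quasirandom graph $F$ of order $N$.
\begin{enumerate}
\item[(a)] For all $X$ and $Y$, $e(X,Y)=\gamma\ab X\ab Y+o(N^2)$.
\item[(b)] If $\ab X\geq\xi N$, then $F[X]$ contains a $K_R$. In a uniformly random labeled copy $(v_1,\dots,v_R)$, each $v_i$ is within total variation distance $o(1)$ of a uniform vertex of $X$, and each $(v_i,v_j)$ with $i\neq j$ is within $o(1)$ of a uniform ordered edge of $F[X]$.
\end{enumerate}
\end{lem}

\begin{proof}
The Chung--Graham--Wilson theorem \cite{CGW} (see \cite{KS} for general $\gamma$) says that (a) holds, and that (a) implies that every fixed graph $J$ has $(\gamma^{e(J)}+o(1))N^{v(J)}$ labeled copies. Property (a) passes to $F[X]$. Counting copies in $F[X]$ of $K_2$, of $K_R$, and of two $K_R$'s sharing an edge shows that the number of $K_R$'s through a random edge has standard deviation $o(1)$ times its mean. This gives (b) for edges. For vertices, count two $K_R$'s sharing a vertex instead.
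\end{proof}

We now define the host. Fix $0<\eps<1/10$ and $k\geq10^6\eps^{-5}$, and set
\[
m=k+\lceil\eps k\rceil,\qquad p=\frac1m,\qquad\delta=2^{-k-7}\eps,\qquad\eta=\frac\eps{4k^2}.
\]
Let $d=d(m,\delta,\eta)$, $w=m^d$, $M=\lceil(1+\eps)mkn/w\rceil$, and $N=Mw$. From now on, $n\to\infty$ with $\eps$ and $k$ fixed. In particular, $w$ is a constant and
\[
(1+\eps)kn\leq pN\leq(1+\eps+o(1))kn.
\]

The vertex set is $[M]\times\Z_m^d$, and the sets $\{i\}\times\Z_m^d$ are called \emph{clusters}. For each pair $i<j$, choose $\alpha_{ij},\alpha_{ji}\in[d]$ and $z_{ij}\in\Z_m$ uniformly and independently. Let $G_1$ be the graph in which $(i,x)$ and $(j,y)$ are adjacent exactly when
\[
x_{\alpha_{ij}}+y_{\alpha_{ji}}=z_{ij}.
\]
It has no edges inside clusters. Independently, let $H$ be a binomial random graph on $[M]$ with edge probability $\eps p$. We obtain $G$ from $G_1$ by adding all pairs inside a cluster and all pairs between two clusters that are adjacent in $H$. Put $p'=1-(1-p)(1-\eps p)$, and note that $p'<(1+\eps)p\leq1/k$.

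\begin{lem}\label{lem:host}
With probability $1-o(1)$, the graphs $G_1$, $G$, and $H$ are quasirandom with densities $p$, $p'$, and $\eps p$, respectively, and any two vertices $(i,x)$ and $(i,x')$ of the same cluster have $(p\agr(x,x')+o(1))N$ common neighbors in $G_1$.
\end{lem}

\begin{proof}
Fix one or two vertices. The numbers of their common neighbors in the other clusters, in $G_1$ or in $G$, are independent random variables bounded by $w$. In $G_1$, each has mean $pw$ for a single vertex and $p^2w$ for two vertices in different clusters. The same holds in $G$ with $p'$ in place of $p$. The $G_1$-neighborhoods of $(i,x)$ and $(i,x')$ in cluster $j$ are equal if $x$ and $x'$ agree in coordinate $\alpha_{ij}$, and are disjoint otherwise, so in this case the mean is $\agr(x,x')pw$. The degrees and codegrees in $H$ are binomial. Hoeffding's inequality and a union bound now give all the claims.
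\end{proof}

\subsection{The upper bound}

Fix graphs satisfying Lemma \ref{lem:host}. For large $n$, the number of edges of $G$ is
\[
(p'+o(1))\frac{N^2}2\leq\frac{(1+2\eps)^4}2k^3n^2.
\]
Since $\eps$ is arbitrary, Theorem \ref{thm:star} follows from the next result. The initial classification of vertices by their red and blue degrees is taken from \cite{CFW}. The exchange argument in Step 4 is familiar from Ramsey--Tur\'an theory; see \cite{EHSSS}.

\begin{thm}
For all sufficiently large $n$, the graph $G$ is Ramsey for $S_n\up k$.
\end{thm}

\begin{proof}
Suppose that $G$ is colored with no monochromatic $S_n\up k$. Let $X$ be the set of vertices of red degree less than $3n$, let $Y$ be the set of vertices of blue degree less than $3n$, and let $Z$ consist of all other vertices. All degrees exceed $6n$, so these sets are disjoint. By symmetry, assume that $\ab X\geq\ab Y$.

\medskip\noindent\emph{Step 1: almost all vertices lie in $X$.}
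Suppose that $\ab Z\geq N/k$. For each $v\in Z$, fix a set $\Gamma_R(v)$ of $3n$ red neighbors and a set $\Gamma_B(v)$ of $3n$ blue neighbors. Since $p'<1/k$, Lemma \ref{lem:quasi}(a) shows that there are only $o(N^2)$ pairs $(u,v)$ for which $u$ has more than $3n/k$ neighbors in $\Gamma_R(v)$ or in $\Gamma_B(v)$. By Lemma \ref{lem:quasi}(b), some clique of order $4^k$ in $G[Z]$ contains no such pair. It has a monochromatic subclique $Q$ of order $k$, say red. For every non-empty $J\subseteq Q$,
\[
\Big\lvert\bigcup_{v\in J}\Gamma_R(v)\setminus Q\Big\rvert\geq3n\ab J-\binom{\ab J}2\frac{3n}k-k\geq n\ab J.
\]
By Hall's theorem, $Q$ extends to a red $S_n\up k$. The blue case is identical, so $\ab Z<N/k$.

In particular, $\ab X\geq N/3$. Each edge between $X$ and $Y$ is either a red edge at a vertex of $X$ or a blue edge at a vertex of $Y$, so $e(X,Y)\leq3nN$. Lemma \ref{lem:quasi}(a) for $G_1$ gives $\ab Y\leq9n/p+o(N)\leq9N/k$. Hence $\ab X\geq(1-10/k)N$.

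\medskip\noindent\emph{Step 2: many vertices of $X$ have more than $n$ red edges in $G_1$.}
Each vertex of $X$ has blue degree at least $(p-o(1))N-3n\geq kn+k$. Any blue $K_k$ in $X$ could therefore be extended greedily to a blue $S_n\up k$, so there is none. By Tur\'an's theorem, every clique of order $R=k^2$ in $G_1[X]$ has at least
\[
\frac{R^2}{2(k-1)}-\frac R2\geq\frac1k\binom R2
\]
red edges. By Lemma \ref{lem:quasi}(b), the proportion of red edges in $G_1[X]$ is then at least $1/k-o(1)$. So the average red degree in $G_1[X]$ is at least
\[
(1-o(1))\frac{p\ab X}k\geq(1+0.9\eps)n.
\]
Let $X'$ be the set of vertices of $X$ with at least $(1+\eps/2)n$ red edges in $G_1$. As red degrees in $X$ are less than $3n$, we have $3\ab{X'}\geq0.4\eps\ab X$, and so $\ab{X'}\geq\eps N/8$.

\medskip\noindent\emph{Step 3: a clique in $X'$ with few red edges.}
Choose a uniformly random $K_k$ in $H$, and let $U$ be the union of the corresponding clusters. Then $U$ is a clique of order $kw$ in $G$. Put $W=U\cap X'$. By Lemma \ref{lem:quasi}(b) for $H$, we have $\E\ab W\geq(\eps/8-o(1))\ab U$, so $\ab W\geq\eps\ab U/16$ with probability at least $\eps/16-o(1)$.

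The red degrees in $X$ sum to at most $3nN$. Hence, averaged over the ordered edges of $H$, the number of red edges of $G[X]$ between the two corresponding clusters is at most
\[
\frac{3nN}{(\eps p-o(1))M^2}\leq\frac{3w^2}{\eps(1+\eps)k}+o(1).
\]
Using Lemma \ref{lem:quasi}(b) again, and allowing all edges inside clusters to be red, the expected number of red edges in $W$ is at most
\[
\binom k2\frac{3w^2}{\eps k}+\frac{kw^2}2\leq\frac{2\ab U^2}{\eps k}.
\]
This number exceeds $40\ab U^2/(\eps^2k)$ with probability at most $\eps/20$. We may thus fix $U$ so that $\ab W\geq\eps\ab U/16$ and the average red degree in $W$ is at most $80\cdot16^2\ab W/(\eps^4k)$. Discard the vertices with more than twice the average red degree. This leaves a set $W_1$ with $\ab{W_1}\geq\ab W/2\geq\eps\ab U/32$, in which every red degree is at most $\beta\ab{W_1}/k$, where $\beta=10^5\eps^{-4}$.

\medskip\noindent\emph{Step 4: a dense subset of a cluster with no large blue clique.}
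Let $Q$ be a largest blue clique in $W_1$. Since $\ab Q<k$, at most $\beta\ab{W_1}$ red edges join $Q$ to $W_1$. So at least $\ab{W_1}/2-k\geq\ab{W_1}/4$ vertices of $W_1\setminus Q$ have at most $2\beta$ red neighbors in $Q$, where we used $\ab{W_1}\geq\eps k^2/32\geq4k$. Among them is a set $W_2$ of at least $2^{-k-2}\ab{W_1}\geq\delta\ab U$ vertices with the same red neighborhood $T$ in $Q$.

The union of $Q\setminus T$ with any blue clique in $W_2$ is a blue clique. By the choice of $Q$, every blue clique in $W_2$ therefore has order at most $\ab T\leq2\beta<\eps k$. By averaging, $W_2$ has density at least $\delta$ in some cluster.

\medskip\noindent\emph{Step 5: a red starburst.}
Apply Lemma \ref{lem:words} to the part of $W_2$ in this cluster. Label each of the resulting $m$ vertices by the color of its edges to later ones, labeling the last arbitrarily. The vertices labeled blue form a blue clique, so there are fewer than $\eps k$ of them. Hence at least $k$ are labeled red, which gives a red $K_k$ in $X'$ whose words have pairwise agreement at most $\eta$.

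By Lemma \ref{lem:host}, any two vertices of this clique have at most $2\eta kn$ common neighbors in $G_1$. Each has at least $(1+\eps/2)n$ red neighbors in $G_1$, all outside the cluster, and at most $2\eta k^2n=\eps n/2$ of these are $G_1$-neighbors of another vertex of the clique. So each vertex has $n$ red neighbors of its own. This gives a red $S_n\up k$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The main open problem is still \cite[Conjecture 5.1]{CFW}, that $\rhat(K_{s,t})=\Theta(s^2t2^s)$ for all $s\leq t$. Its diagonal case is tied to the bipartite Ramsey number $b(s)$, the least $N$ for which $K_{N,N}$ is Ramsey for $K_{s,s}$, through the inequality $\rhat(K_{s,s})\leq b(s)^2$. Mubayi \cite{Mub} and Person \cite{Per} recently proved that $b(s)=O(2^s)$, but the best lower bound remains $(\sqrt2/e-o(1))s2^{s/2}$, due to Hattingh and Henning \cite{HH}. Improving Proposition \ref{prop:diag} by any constant factor greater than $2$ would improve that bound too. It would also be interesting to know whether the range in Theorem \ref{thm:main} is optimal.

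\begin{qu}
Is $\rhat(K_{s,t})=(1+o(1))c_st$ when $s\to\infty$ and $t=\Theta(s\log s)$?
\end{qu}

Books are the one family for which we have no asymptotic formula. The question from \cite{CFW} of whether a singly exponential number of pages suffices also remains open.

\begin{qu}
For $n$ sufficiently large in terms of $k$, does $\rhat(B_n\up k)/(k2^kn^2)$ converge as $k\to\infty$? If so, to what?
\end{qu}

Finally, write $r(H;q)$ and $\rhat(H;q)$ for the $q$-color Ramsey and size Ramsey numbers. It was tentatively conjectured in \cite[Conjecture 5.3]{CFW} that $\rhat(B_n\up k;q)=\Theta(q^kn^2r(K_k;q-1))$ for each fixed $q\geq3$ and all $n$ large in terms of $k$. The partition argument that the same paper uses for starbursts shows that this is too small when $q$ is large.

\begin{prop}
Let $q,k\geq3$ and $h=\lfloor(r(K_k;q-1)-1)/2\rfloor$. Then $\rhat(B_n\up k;q)>h^2n^2/2$ for all $n$. In particular, the conjecture above is false for every $q\geq11$.
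\end{prop}

\begin{proof}
A graph with at most $h^2n^2/2$ edges has at most $hn$ vertices of degree at least $hn$. Split these into $h$ parts of order at most $n$. Split the other vertices into $h$ further parts so as to minimize the number of edges inside parts. Every vertex then has fewer than $n$ neighbors in its own part. Give the edges inside parts color $q$, and color the edges between parts according to a $(q-1)$-coloring of $K_{2h}$ with no monochromatic $K_k$. No color contains $B_n\up k$.

Wigderson \cite{Wig} proved that $r(K_k;\ell)\geq2^{(3\ell/8-1/4-o(1))k}$ for fixed $\ell\geq2$. Since $2^{(3q-5)/8}>q$ for $q\geq11$, the ratio $r(K_k;q-1)/q^k$ tends to infinity with $k$, which gives the second statement.
\end{proof}

\end{document}
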